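\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{Boundary Conditions for the Euler Limit of the Boltzmann Equation with Knudsen Layers of Arbitrary Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the compressible Euler limit of the hard-sphere Boltzmann equation in a three-dimensional half-space whose wall emits and absorbs gas. As a relaxation system, this problem has a characteristic boundary of type I, and a nonlinear Knudsen layer appears at leading order. We formulate a Generalized Kreiss Condition (GKC) for layers of any amplitude and prove that it is necessary and sufficient for a stability estimate uniform in the Knudsen number. Under the GKC we obtain a well-posed reduced boundary condition and prove its validity for the nonlinear problem with prepared initial data, with error $O(\e)$ in the maximum norm. Neither the layer nor the Euler flow is assumed to be small. We verify the GKC for emitted distributions of arbitrary size when the condensation is sufficiently supersonic.
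\end{abstract}

\noindent\textbf{Keywords:} Boltzmann equation, relaxation limit, characteristic boundaries, generalized Kreiss condition, Knudsen layers

\noindent\textbf{AMS subject classification:} 35Q20, 35L50, 76N20

\section{Introduction}

Consider the Boltzmann equation for hard spheres in the half-space $x=(x_1,y)\in(0,\infty)\times\R^2$:
\begin{equation}\label{B}
DF:=F_t+v\cdot\nabla_xF=\frac{Q(F,F)}{\e},\qquad F|_{x_1=0}=F_b\quad\text{for }v_1>0 .
\end{equation}
Here $F(t,x,v)\ge0$ is the density of molecules with velocity $v=(v_1,\hat v)\in\R^3$ and $\e$ is the Knudsen number. The wall absorbs the molecules that hit it and emits the distribution $F_b(t,y,v)$. This is the standard model of evaporation and condensation \cite{So,BGS}.

As $\e\to0$, one expects $F$ to approach a Maxwellian $M_U=\exp(U\cdot\psi)$, $\psi=(1,v,|v|^2)^T$, whose parameter solves the compressible Euler equations
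\begin{equation}\label{Eu}
A_0U_t+\sum_{j=1}^3A_jU_{x_j}=0,\qquad A_j(U)=\int v_j\psi\psi^TM_U\,dv,\quad v_0:=1 .
\end{equation}
Near the wall there is a Knudsen layer, a solution of
\begin{equation}\label{layer}
v_1F_z=Q(F,F)\ \ (z=x_1/\e>0),\qquad F(0)=F_b\ \ (v_1>0),\qquad F(\infty)=M_U .
\end{equation}
According to the formal and numerical theory of Sone and his coworkers \cite{So}, the solvability of \eqref{layer} is the boundary condition for \eqref{Eu}. The layers in that theory are in general far from equilibrium.

Equation \eqref{B} is a hyperbolic relaxation system with one unknown for each velocity. For finite systems, Yong \cite{Y} showed that a stable relaxation mechanism does not guarantee a limit in the presence of a boundary, and he introduced the Generalized Kreiss Condition (GKC). Zhou and Yong extended it to characteristic boundaries \cite{ZY1,ZY2,ZY3}. They justify the reduced boundary condition for linear systems with constant coefficients. For nonlinear systems, \cite{Y,ZY1} construct small layers. In the terminology of \cite{ZY1}, the boundary in \eqref{B} is of type I: multiplication by $v_1$ has no bounded inverse, while $A_1$ is invertible unless the normal Mach number is $0$ or $\pm1$.

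Our aim is to carry out this program, including the nonlinear convergence theorem, for \eqref{B} with layers of any size. We formulate a GKC for a given layer and prove the following.
\begin{enumerate}
\item[(1)] The GKC yields a smooth reduced boundary condition which satisfies the uniform Kreiss condition (Theorem \ref{rbc}).
\item[(2)] The GKC is equivalent to a uniform linear estimate, and this estimate persists for variable coefficients (Theorems \ref{lin} and \ref{nec}).
\item[(3)] A smooth Euler flow whose layers satisfy the GKC is the limit of nonnegative solutions of \eqref{B} (Theorem \ref{main}).
\item[(4)] For emitted distributions of any size and sufficiently supersonic condensation, the layers exist and satisfy the GKC (Theorem \ref{large}). In this regime the convergence theorem is unconditional.
\end{enumerate}
The wall is flat, the boundary is non-characteristic for \eqref{Eu}, and the initial data are prepared. We do not decide whether the strong layers of subsonic evaporation satisfy the GKC.

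Without boundaries, smooth Euler limits were justified by Caflisch \cite{Ca}. Reflecting walls are treated in \cite{GHW,JLT}, where no Knudsen layer occurs at leading order. The linearization of \eqref{layer} at a Maxwellian was classified in \cite{CGS}. Small nonlinear layers were constructed in \cite{UYY1,LY,BG,JLWY}, and the stability of small supersonic layers was proved in \cite{UYY2}. For viscous perturbations, the step from small layers \cite{GG} to spectrally stable large ones was made in \cite{GR,MZ,GMWZ}. Our main theorem is the kinetic counterpart of that of M\'etivier and Zumbrun \cite{MZ}.

Their proof conjugates a finite system of ordinary differential equations to constant coefficients. That tool is not available for \eqref{layer}. We replace it with a compactness argument based on a Liouville theorem, in the spirit of \cite{Si}, which leaves only the low frequencies of five fluxes to be estimated. For those we use a symmetrizer modeled on \cite{Kr,MZ}. We also use Caflisch's splitting of large velocities \cite{Ca} and an iterated Duhamel formula as in \cite{Guo}.

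Section 2 treats linear problems and Section 3 the nonlinear one. Some technical proofs are in the Appendix. We close this section with the notation for collisions. Set
\[
Q^+(F,R)=\frac1{4\pi}\int_{\R^3}\int_{S^2}|v-v_*|F(v')R(v_*')\,dn\,dv_*,\qquad \nu[F]=\int|v-v_*|F(v_*)\,dv_*,
\]
where $v',v_*'=(v+v_*\pm|v-v_*|n)/2$. The form $Q^+$ is symmetric, and
\[
L_FR:=-2Q(F,R)=\nu[F]R-K_FR,\qquad K_FR=2Q^+(F,R)-\nu[R]F .
\]
We use two classical facts \cite{CIP}. First, $\int\psi\,Q(F,R)\,dv=0$. Second, for a Maxwellian $M$ the operator $\mathsf L=M^{-1/2}L_MM^{1/2}$ is self-adjoint in $L^2_v$, differs from $\nu[M]$ by a bounded operator, has kernel spanned by $\sqrt M\psi$, and satisfies $(\mathsf Lf,f)\ge c\|\jv^{1/2}f^\perp\|^2_{L^2_v}$. Here $f^\perp$ is the part of $f$ orthogonal to the kernel and $\jv=(1+|v|^2)^{1/2}$.

\section{Linear Problems}

\subsection{Assumptions}

Let $\rho,u,\theta$ be the density, velocity and temperature of $M=M_U$. We call $U$ \emph{non-characteristic} if $A_1$ is invertible, that is, $u_1\ne0,\pm\sqrt{5\theta/3}$. Then $n^\pm$ denote the numbers of positive and negative eigenvalues of $A_1$.

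A \emph{layer} is a solution $F=M_U+G\ge0$ of \eqref{layer} with $U$ non-characteristic and
\[
\|G\|_{\mathcal G}:=\sup_{z,v}e^{\sigma_1z+a_1|v|^2}|G(z,v)|<\infty
\]
for some $\sigma_1,a_1>0$. We identify it with $(U,G)\in\R^5\times\mathcal G$. By decreasing $a_1$, we always arrange that $4a_1\theta<1$ for all Maxwellians considered. We fix $a\in(0,a_1)$. The rate $\sigma<\min(1,\sigma_1/2)$ is positive and sufficiently small, uniformly on compact sets of layers.

The spaces $H,H_\pm,X$ of functions of $v$ have the norms
\[
|R|=\|e^{a|v|^2}R\|_{L^2_v},\qquad |R|_\pm=|\jv^{\pm1/2}R|,\qquad |R|_\infty=\sup_v\jv^3e^{a|v|^2}|R(v)| .
\]
Double bars indicate an additional $L^2$ norm in all remaining variables, and $\|R\|_\partial$ is the norm of $|v_1|^{1/2}R$ on the boundary. We decompose
\[
R=M\psi\cdot V+R^\perp,\qquad \int\psi R^\perp dv=0 .
\]
Since $4a\theta<1$, the dual $H_-'$ for the pairing $\int\varphi R\,dv$ lies in $L^2(\jv M\,dv)$. The transpose $L_M^t=M^{-1/2}\mathsf LM^{1/2}$ is symmetric and nonnegative in $L^2(M\,dv)$.

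As recalled in Appendix A.1,
\begin{equation}\label{bil}
|Q(F,R)|_-\le C|F|_+|R|_+,\quad |\jv^{-1}Q(F,R)|_\infty\le C|F|_\infty|R|_\infty,\quad |R|_+\le C|R|_\infty .
\end{equation}
Moreover, if $F=O(e^{-a_1|v|^2})$, then pointwise
\begin{equation}\label{ker}
e^{a|v|^2}|K_FR(v)|\le\int \mathsf k(v-w)e^{a|w|^2}|R(w)|\,dw,\qquad \mathsf k(w)=C|w|^{-1}e^{-c|w|^2}.
\end{equation}
These bounds hold for the gain and loss terms separately. As $\mathsf k\in L^1\cap L^2$, the operator $K_F$ is bounded on $H$ and compact from $H_+$ to $H_-$.

A layer satisfies $v_1F_z\ge-\nu[F]F$ and is close to $M$ for large $z$. Hence
\begin{equation}\label{low}
\inf\{F(z,v):z\ge0,\ |v|\le\ell,\ v_1\le-1\}>0\quad\text{for every }\ell>1 .
\end{equation}
In particular $\nu[F]\ge c\jv$.

We say that a bound or a convergence holds \emph{temperately} if it holds after multiplication by some negative power of $\langle(t,x)\rangle$. The next lemma is proved in Appendix A.2.

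\begin{lemma}\label{duh}
Let $F(t,x,v)=O(e^{-a_1|v|^2})$, $\nu[F]\ge c\jv$ and $\gamma\ge0$. Consider solutions of $(D+\gamma+L_F)R=S$ in the half-space which are temperately in $L^2(H_+)$.
\begin{enumerate}
\item[\rm(a)] Let $g$ denote the incoming values, and also the initial values if time is restricted to $t>0$. Let $d$ be the distance to $(t,x)$. Then, with norms taken over earlier times,
\[
|R(t,x)|_\infty\le C\sup e^{-cd}|g|_\infty+C\sup e^{-cd}|\jv^{-1}S|_\infty+C\|e^{-cd}R\| .
\]
\item[\rm(b)] Let $t\in\R$ and $g_n=0$. If, temperately, $R_n$ is bounded in $L^2(H_+)$ and $S_n$ converges in $L^2(H_-)$, then a subsequence of $R_n$ converges temperately for $\|\cdot\|_++\|\cdot\|_\partial$.
\end{enumerate}
\end{lemma}

\subsection{Generalized Kreiss Condition}

Fix a layer $F=M+G$. For $\zeta=(\xi,\omega)$ with $\re\xi\ge0$ and $\omega\in\R^2$, put $\Lambda=\xi+i\omega\cdot\hat v$ and consider
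\begin{equation}\label{ep}
\mathcal P(\zeta)\Phi:=v_1\Phi_z+\Lambda\Phi+L_F\Phi=0,\qquad \Phi(0)=0\quad(v_1>0).
\end{equation}
A solution with $\re\xi>0$ gives a solution $e^{(\xi t+i\omega\cdot y)/\e}\Phi(x_1/\e)$ of the linearization of \eqref{B} which blows up as $\e\to0$. To describe \eqref{ep} we begin with its symbol at $z=\infty$.

\begin{lemma}\label{symb}
Let $P(\zeta,k)=\Lambda+ikv_1+L_M:H_+\to H_-$.
\begin{enumerate}
\item[\rm(a)] For every Maxwellian, the kernel of $L_M$ is spanned by $M\psi$ and its range is $\{S:\int\psi S\,dv=0\}$. The same is true for $L_M:X\to\jv X$.
\item[\rm(b)] If $\zeta\ne0$, then $P(\zeta,k)^{-1}$ exists and is bounded for $k\in\R$.
\item[\rm(c)] If $U$ is non-characteristic, then $P(0,k)^{-1}$ is holomorphic for $|\operatorname{Im}k|\le\sigma$ except for a simple pole at $0$, and it is bounded at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
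For small $|\operatorname{Im}k|$, $P$ is an invertible multiplication operator minus the compact operator $K_M$, so it has index zero. The inverse of the multiplier tends strongly to zero as $|\re k|\to\infty$. This gives the bounds at infinity.

Let $k$ be real and $(\Lambda+ikv_1+L_M^t)\varphi=0$ with $\varphi\in H_-'$. Taking the real part of the product with $\varphi$ in $L^2(M\,dv)$ shows that $\varphi\in\operatorname{span}\psi$. Then $(\Lambda+ikv_1)\varphi=0$. This proves (b) and the first part of (a). For the second part, iterate $R=(K_MR+S)/\nu[M]$ and use \eqref{ker}. Finally, the Schur complement of $P(0,k)$ on $\ker L_M$ is $ikA_1+O(k^2)$, which gives (c).
\end{proof}

Let $\mathcal D$ be the Hilbert space of $\Phi\in L^2(\R_+;H_+)$ with $v_1\Phi_z\in L^2(H_-)$ and zero incoming values.

\begin{lemma}\label{fred}
\begin{enumerate}
\item[\rm(a)] For $\zeta\ne0$, $\mathcal P(\zeta):\mathcal D\to L^2(H_-)$ has closed range.
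\item[\rm(b)] Every solution of $\mathcal P(0)\Phi=0$ in $e^{\sigma z}L^2(H_+)$ has the form $M\psi\cdot V+\Psi$ with $V$ constant and $\Psi\in e^{-\sigma z}L^2(H_+)$.
\item[\rm(c)] $\mathcal P(0):e^{-\sigma z}\mathcal D\to e^{-\sigma z}L^2(H_-)$ is Fredholm, of index at least $-n^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $\Phi$ off to $z\ge z_0$, where $G$ is small, and use Plancherel's theorem and Lemma \ref{symb}. In the spaces of (a) or (c), this bounds $\Phi$ by $\mathcal P\Phi$ and the norm of $\Phi$ on $z\le z_0+1$. Apply Lemma \ref{duh}(b) to $e^{i(t\operatorname{Im}\xi+\omega\cdot y)}\Phi_n$. We find that a bounded sequence $\Phi_n$ with $\mathcal P\Phi_n$ convergent has a convergent subsequence. Thus both operators have closed range and finite-dimensional kernel.

In (b), the cut-off solution solves the constant coefficient equation on $\R$ with a source supported in $z\ge0$ and lying in $e^{-\sigma z}L^2(H_-)$. Move the Fourier inversion contour from $\operatorname{Im}k=-\sigma$ to $\operatorname{Im}k=\sigma$. The simple pole contributes a constant element of $\ker L_M$.

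The first paragraph also applies to $M+sG$, $0\le s\le1$. So the index in (c) can be computed for $G=0$. An element $\varphi\in e^{\sigma z}L^2(H_-')$ of the cokernel then satisfies $v_1\varphi_z=L_M^t\varphi$ and $\varphi(0)=0$ for $v_1<0$. As in (b), $\varphi$ tends to some $\psi\cdot V$, and
\[
V^*A_1V=\int_{v_1>0}v_1|\varphi(0)|^2M\,dv+2\int_0^\infty\!\!\int\bar\varphi\,L_M^t\varphi\,M\,dv\,dz .
\]
The right side is positive unless $\varphi=0$. Hence the cokernel has dimension at most $n^+$.
\end{proof}

For $\re\xi>0$ let $E(\zeta)$ be the stable subspace of the Euler matrix
\[
N_1(\zeta)=-A_1^{-1}(\xi A_0+i\omega_1A_2+i\omega_2A_3).
\]
It has dimension $n^+$ and extends continuously in $(U,\zeta)$ to $\re\xi=0$, $\zeta\ne0$ \cite{BS}.

\medskip
\noindent\textbf{Generalized Kreiss Condition.}
\begin{enumerate}
\item[(K1)] For $\zeta\ne0$, $\re\xi\ge0$, problem \eqref{ep} has no nonzero solution in $L^2(H_+)$.
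\item[(K2)] For $\zeta=0$, problem \eqref{ep} has no nonzero solution in $M\psi\cdot V+L^2(H_+)$ with $V\in\bigcup_{\zeta'\ne0}E(\zeta')$.
\end{enumerate}

\begin{remark}\label{wt}
The GKC does not depend on $a\in(0,a_1)$. Indeed, given two exponents, \eqref{ker} shows that for large $\ell$ the operator $v_1\partial_z+\Lambda+\nu[F]-1_{|v|>\ell}K_F$ is coercive for both. The remaining term $1_{|v|\le\ell}K_F\Psi$ in the equation for the decaying part $\Psi$ belongs to both spaces, and therefore so does $\Psi$.
\end{remark}

\subsection{Reduced Boundary Condition}

Let $\mathcal Y$ have the norm $(\sum_{j\ge0}e^{2\sigma j}\sup_{j\le z\le j+1}|\Psi(z)|_\infty^2)^{1/2}$. Consider
\begin{equation}\label{st}
v_1\Phi_z+L_F\Phi=S,\qquad \Phi(0)=g\ \ (v_1>0),\qquad \Phi=M\psi\cdot V+\Psi,\quad\Psi\in\mathcal Y .
\end{equation}

\begin{theorem}\label{rbc}
Let the layer $F$ satisfy the GKC.
\begin{enumerate}
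\item[\rm(a)] Problem \eqref{st} is solvable for all $S\in\jv\mathcal Y$ and $g\in X$. The homogeneous solutions are determined by their end states $V$, which form a space $\mathcal V$ of dimension $n^-$. The orthogonal projector $B$ onto $\mathcal V^\perp$ satisfies
\begin{equation}\label{ukc}
|w|\le C\big(|Bw|+\dist(w,E(\zeta))\big),\qquad w\in\mathbb C^5,\ \zeta\ne0 .
\end{equation}
These properties persist for nearby $(U,G)$. Both $B$ and the solution with $V\perp\mathcal V$ depend smoothly on $(U,G)$.
\item[\rm(b)] For $F_b\ge0$ close in $X$ to the datum of $F$, the layers close to $F$ in $\R^5\times\mathcal Y$ form a smooth manifold of dimension $n^-$, depending smoothly on $F_b$. The end state $U$ embeds this manifold in $\R^5$. The image $\mathcal M(F_b)$ has tangent space $\mathcal V$.
\end{enumerate}
\end{theorem}

\begin{proof}
First take $\Psi\in e^{-\sigma z}L^2(H_+)$. The five unknowns $V$ raise the index in Lemma \ref{fred}(c) to at least $n^-$. By (K2), a homogeneous solution is determined by $V$, and $\mathcal V\cap E(\zeta)=\{0\}$. So the kernel has dimension at most $n^-$. It follows that the problem is always solvable and that $\dim\mathcal V=n^-$. Lemma \ref{duh}(a) shows that $\Psi\in\mathcal Y$. Compactness of the set $|\zeta|=1$ gives \eqref{ukc}.

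By \eqref{bil}, the map
\[
(U,G)\mapsto\big(v_1G_z-Q(F,F),\ F(0)|_{v_1>0}\big),\qquad F=M_U+G,
\]
is smooth from $\R^5\times\{G\in\mathcal Y:v_1G_z\in\jv\mathcal Y\}$ to $\jv\mathcal Y\times X|_{v_1>0}$. Its derivative is the operator in \eqref{st}. The remaining assertions follow from the openness of surjectivity and the implicit function theorem. The new layers are nonnegative by Lemma \ref{pos} with $t_0\to-\infty$.
\end{proof}

Thus the \emph{reduced boundary condition}
\begin{equation}\label{red}
U(t,0,y)\in\mathcal M(F_b(t,y))
\end{equation}
consists of $n^+$ relations: four for subsonic evaporation, one for subsonic condensation, and none for supersonic condensation. Inequality \eqref{ukc} is its uniform Kreiss condition. So \eqref{Eu}, \eqref{red} is locally well-posed for smooth compatible data \cite[Chapter 11]{BS}.

\subsection{The uniform estimate}

In this subsection all of $t,x$ are divided by $\e$, and we write $x=(z,y)$. For given functions $U(t,x)$ and $G(t,y)$, let $M=M_{U(\e t,\e x)}$ and $F=M+G(\e t,\e y;z)$. Consider, for $t\in\R$,
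\begin{equation}\label{lp}
(D+\gamma+L_F)R=S=S_1+S_2,\qquad R|_{z=0}=0\quad(v_1>0).
\end{equation}
Extend the fluid part $V$ of $R$ by zero to $z<0$, and set
\begin{align*}
\E^2&=\gamma\|R\|^2+\|R^\perp\|_+^2+\|R/(1+z)\|_+^2+\|R\|_\partial^2+\|\min(1,|\nabla_{t,x}|)V\|^2,\\
Y&=(1+1/\gamma)^{1/2}\|S_1\|_-+\|e^{\sigma z}S_2\|_- .
\end{align*}

\begin{theorem}\label{lin}
Let $\mathcal S$ be a compact set of layers satisfying the GKC and let $\mathcal U$ be a compact set of states. There is $\delta>0$ with the following property. Let $U(t,x)\in\mathcal U$ and $G(t,y)\in\mathcal G$ be smooth with bounded derivatives, and let $(U(t,0,y),G(t,y))$ stay within distance $\delta$ of $\mathcal S$. Then there are $C,\gamma_0,\e_0>0$ such that, for $\e\le\e_0$ and $\gamma\ge\gamma_0\e$, problem \eqref{lp} has a unique solution in $L^2(H_+)$, and
\begin{equation}\label{est}
\E\le CY .
\end{equation}
If $S=0$ for $t<t_0$, then $R=0$ for $t<t_0$.
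\end{theorem}

For small $\delta$ and $\e$ we have $\nu[F]\ge c\jv$. Since $K_F$ is bounded on $H$, the energy estimate in $H$ proves the theorem for $\gamma\ge\Gamma$, where $\Gamma$ is a fixed large number. So let $\gamma_0\e\le\gamma\le\Gamma$, and let $R\in L^2(H_+)$ be a solution. Define
\[
W_0=A_1^{-1}\int v_1\psi R|_{z=0}\,dv .
\]
Let $\chi_\kappa$ be the Fourier multiplier in $(t,y)$ with symbol $\chi(\cdot/\kappa)$, where $\chi$ is smooth, supported in the unit ball, and equal to one near zero. In the next three lemmas and their proofs, $C$ depends only on $\mathcal S$ and $\mathcal U$. The constants $C',\gamma_0,\e_0$ may also depend on $\eta$, $\kappa$ and the derivatives of $U,G$.

\begin{lemma}\label{LA}
For large $\gamma_0$, $\E\le C(\|e^{-\sigma z}R\|_++Y)$. If $G=0$, then $\E\le CY$.
\end{lemma}

\begin{lemma}\label{LB}
Given $\eta,\kappa>0$, if $\delta=\delta(\eta,\kappa,\mathcal S,\mathcal U)$ and $\e_0$ are small, then
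\begin{gather*}
\|e^{-\sigma z}R\|_+\le C\|W_0\|+\eta\E+C'Y,\\
\|BW_0\|+\|(1-\chi_\kappa)W_0\|+1_{\gamma\ge\kappa}\|W_0\|\le\eta\E+C'Y .
\end{gather*}
\end{lemma}

\begin{lemma}\label{LC}
Given $\eta>0$, there are $\kappa=\kappa(\eta,\mathcal S,\mathcal U)>0$ and $\gamma_0$ such that for $\gamma_0\e\le\gamma\le\kappa$,
\[
\|W_0\|\le C\big(\|BW_0\|+\|(1-\chi_\kappa)W_0\|\big)+\eta\E+C'Y .
\]
\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem \ref{lin}]
Take $\kappa$ from Lemma \ref{LC} and then $\delta$ from Lemma \ref{LB}. The three lemmas give $\E\le C\eta\E+C'Y$, and a small $\eta$ yields \eqref{est}. Starting from $\gamma=\Gamma$, we now construct the inverse for smaller $\gamma$ by Neumann series. By \eqref{est}, finitely many steps reach $\gamma_0\e$. Each step preserves the property of vanishing in the past.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LA}]
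\textbf{Step 1.} We show that
\begin{equation}\label{hardy}
\|V/(1+z)\|\le C\|\min(1,|\nabla_{t,x}|)V\|\le C\big(\|DR\|_-+\|R^\perp\|+\|R\|_\partial\big)+C'\e\|R\| .
\end{equation}
The middle norm controls $\|V(z)-V(z-1)\|$, so the first inequality is the discrete Hardy inequality.

For the second, let $p_j(t,x,v)$ be the polynomials of degree at most three dual to the monomials $v^j$, $|j|\le3$, in $L^2(M\,dv)$. The coefficient of $v^j$ in $D(\psi\cdot V)$ is a distribution on $\R^4$. Its value on a test function $\phi(t,x)$ is
\[
-\int p_j(R-R^\perp)D\phi=\int\phi\,D(p_jR)+\int_{z=0}\phi\,v_1p_jR+\int p_jR^\perp D\phi .
\]
Hence its $H^{-1}(\R^4)$ norm is bounded by the right side of \eqref{hardy}. For $(\tau,k)\in\R\times\R^3$, the coefficients of the polynomial $(\tau+k\cdot v)\psi\cdot w$ have size at least $c|(\tau,k)||w|$, because a product of nonzero polynomials is nonzero. Plancherel's theorem now gives \eqref{hardy}.

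\textbf{Step 2.} Following \cite{Ca}, solve with zero incoming values
\begin{align*}
(D+\gamma+\nu[M]-1_{|v|>\ell}K_M)g&=S+2Q(G,R)-(D\sqrt M)f,\\
(D+\gamma+\mathsf L)f&=M^{-1/2}1_{|v|\le\ell}K_Mg .
\end{align*}
Norms of $f$ are unweighted $L^2$ norms. For large $\ell$ the first operator is coercive for $\|\cdot\|_+$, also with the weight $e^{\sigma z}$. The inverse of the second has norm at most $1/\gamma$. Since $\|(D\sqrt M)f\|_-\le C'\e\|f\|$, the system is solvable for large $\gamma_0$, with any element of $L^2(H_-)$ in place of $S+2Q(G,R)$. Thus $D+\gamma+L_M$ is onto for all $\gamma\ge\gamma_0\e$. It is invertible for large $\gamma$, hence for all these $\gamma$ by constancy of the index. Therefore $R=g+\sqrt Mf$.

Put $Z=\|e^{-\sigma z}R\|_++Y$, or $Z=Y$ if $G=0$, and let $\E_f^2=\gamma\|f\|^2+\|f^\perp\|^2+\|f\|_\partial^2$. Split $g=g_1+g_2$, where $g_2$ is produced by $S_2+2Q(G,R)$. Then
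\[
\|g_1\|_++\|g_1\|_\partial\le C\|S_1\|_-+C'\e\|f\|,\qquad \|e^{\sigma z}g_2\|_++\|g_2\|_\partial\le CZ .
\]
We have $R^\perp=g^\perp+\sqrt Mf^\perp$ and $DR=S-\gamma R-L_MR^\perp+2Q(G,R)$. So \eqref{hardy} gives $\E+\|f/(1+z)\|\le C(\E_f+Z)$. The energy identity for $f$ gives
\[
\E_f^2\le CZ\|f/(1+z)\|+CY\E_f+C'\E_f^2/\gamma_0 .
\]
The last two inequalities prove the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LB}]
Let $w=\langle(t,y)\rangle^{-2}$. This function is in $L^2(\R^3)$, but its product with a nonconstant polynomial is not.

\textbf{Step 1.} Let $F\in\mathcal S$ be a fixed layer and $\gamma\ge0$. Suppose that $R$ solves \eqref{lp} with $S=0$ and $\|wR/(1+z)\|_+<\infty$. We claim that $R=0$ if $\gamma>0$, and that $R$ is a homogeneous solution of \eqref{st} if $\gamma=0$.

Let $\zeta=(\gamma+i\tau,\omega)\ne0$. By (K1) and Lemma \ref{fred}(a), $\mathcal P(\zeta)$ is bounded below on $\mathcal D$. Conjugation by $z_0+z$ changes it by $v_1/(z_0+z)$, so it is also bounded below on $(z_0+z)\mathcal D$ for large $z_0$. It therefore has a left inverse on this space, locally smooth in $(\tau,\omega)$. The Fourier transform $\hat R$ in $(t,y)$ is a distribution with values in that space, and $\mathcal P(\zeta)\hat R=0$. Hence $\hat R$ is supported where $\zeta=0$. For $\gamma>0$ this means $R=0$. For $\gamma=0$, $R$ is a polynomial in $(t,y)$, hence independent of $(t,y)$. Lemma \ref{fred}(b) proves the claim.

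For such a solution $\int v_1\psi R\,dv$ does not depend on $z$, so $W_0$ is its end state. Consequently $BW_0=0$, $(1-\chi_\kappa)W_0=0$, and $\sup_z|R|_+\le C|W_0|$, uniformly on $\mathcal S$ by Theorem \ref{rbc}.

\textbf{Step 2.} We prove a local form of the lemma, centered at any point $(t_0,y_0)$, which we translate to the origin. In it, the norms on the left sides and $\|W_0\|$ are restricted to $|(t,y)|\le1$, while $\E$ and $Y$ are replaced by $\E_w=\|wR/(1+z)\|_+$ and $Y_w=\|wS\|_-$.

Suppose the local form fails along a sequence with $\delta_n\to0$, $C'_n\to\infty$, and $\e_n$ so small that the coefficients become frozen on bounded sets. Normalize $\E_w+Y_w=1$. Green's formula bounds $\|wR_n\|_\partial$. So the left sides are bounded, $Y_w\to0$ and $\E_w\to1$. Along a subsequence, $\gamma_n\to\gamma$, the coefficients $F_n$ converge locally uniformly to a layer $F\in\mathcal S$, and $B_n$ converges locally to its projector. Then $(D+\gamma+L_F)R_n\to0$ temperately. By Lemma \ref{duh}(b), a subsequence of $R_n$ converges temperately, with its trace, to a solution of the kind considered in Step 1. All the restricted norms converge, since $\chi_\kappa$ has a Schwartz kernel. The failed inequality and Step 1 now give $0\ge\eta$, a contradiction.

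Finally, square the local inequalities and integrate over $(t_0,y_0)\in\R^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LC}]
\textbf{Step 1.} We derive a closed system for five fluxes. For non-characteristic $U$, put $\varphi_0=A_1^{-1}\psi$. The definition of $N_1$ says that $\int(\Lambda+v_1N_1)\varphi_0\psi^TM\,dv=0$. By Lemma \ref{symb}(a) there is a vector $\varphi_1$ with components in $H_-'$, linear in $\zeta$ and smooth in $U$, such that
\[
L_M^t\varphi_1=-(\Lambda+v_1N_1)\varphi_0,\qquad \int v_1\varphi_1\psi^TM\,dv=0 .
\]
For frozen $U$ and frequency $\zeta=(\gamma+i\tau,\omega)$, equation \eqref{lp} shows that $W=\int v_1(\varphi_0+\varphi_1)R\,dv$ satisfies
\begin{equation}\label{flux}
W_z=N_1W-\int(\Lambda+v_1N_1)\varphi_1R\,dv+2\int\varphi_1Q(G,R)\,dv+\int(\varphi_0+\varphi_1)S\,dv .
\end{equation}
Moreover $W-V$ is a linear function of $R^\perp$. This leads us to the matrix
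\[
N_2(\zeta)=-\int(\Lambda+v_1N_1)\varphi_1\psi^TM\,dv,
\]
which is quadratic in $\zeta$. It has the following sign property:
\begin{equation}\label{sign}
-r^*A_1N_2r\ge0\qquad\text{if }\gamma=0,\ N_1r=ikr,\ k\in\R .
\end{equation}
Indeed, $r^*A_1N_1=ikr^*A_1$. So $\varphi=r^*A_1\varphi_1$ satisfies $L_M^t\varphi=-(\Lambda+ikv_1)r^*\psi$, and $-r^*A_1N_2r=\int\varphi\,\overline{L_M^t\varphi}\,M\,dv$.

In Appendix A.3 we deduce from \eqref{sign} that, for $U$ in a compact non-characteristic set and every $\eta>0$, there are $s_0>0$ and a Hermitian matrix $\Sigma$, smooth in $(U,\zeta/|\zeta|,|\zeta|)$ for $|\zeta|\le s_0$, such that
\begin{equation}\label{sym}
w^*\Sigma w\ge\dist(w,E(\zeta))^2-\eta|w|^2,\qquad \re\big(\Sigma(N_1+N_2)\big)\ge-\eta(\gamma+|\zeta|^2).
\end{equation}
Here $\re$ denotes the Hermitian part.

\textbf{Step 2.} Return to variable coefficients. Read $\xi$ and $i\omega$ as $\gamma+\partial_t$ and $\nabla_y$, acting after the coefficients. Let $\vartheta(\e z)$ be a cutoff, equal to one at $z=0$, on whose support $U$ stays in a fixed compact non-characteristic set. For $\gamma\le\kappa\le s_0/8$, put
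\[
W=\vartheta(\e z)\,\chi_\kappa\int v_1(\varphi_0+\varphi_1)R\,dv .
\]
Since $\|W-\vartheta\chi_\kappa V\|\le C\|R^\perp\|_+$, we have
\begin{equation}\label{Wb}
\sqrt\gamma\|W\|+\||\zeta|W\|+\|W/(1+z)\|\le C\E,\qquad \|W(0)-\chi_\kappa W_0\|\le C\kappa\E .
\end{equation}
Every commutator with a coefficient contains a factor $\e$. So \eqref{flux} becomes
\[
W_z=(N_1+N_2)W+\zeta\cdot h_1+h_2+h_3,
\]
where
\[
\|h_1\|\le C\kappa\E,\qquad \|(1+z)h_2\|\le C(\kappa\E+Y),\qquad \|h_3\|\le C\|S_1\|_-+C'\e\|R\|_+ .
\]
Here $\zeta\cdot h_1$ collects the terms of second order in $\zeta$ applied to $R^\perp$, and $h_2$ collects those containing $G$ or $S_2$.

\textbf{Step 3.} Multiply $\Sigma$ by cutoffs in $|\zeta|$ and $\e z$ which equal one for $|\zeta|\le s_0/2$ and on the support of $\vartheta$. In the unscaled variables, $\Sigma$ and $\e^{-1}\Sigma(N_1+N_2)$ are then symbols of orders zero and one, uniformly in $\e$, with large parameter $\gamma/\e\ge\gamma_0$. Let $\mathsf S$ be the self-adjoint part of the operator with symbol $\Sigma$, and integrate $\partial_z(\mathsf SW,W)$ over $z>0$.

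By \eqref{sym} and the sharp G\aa rding inequality for systems (see \cite{BS}), the interior quadratic terms are at least
\[
-2\eta\big(\gamma\|W\|^2+\||\zeta|W\|^2\big)-C'\e\|W\|^2 .
\]
For small $\eta$ and large $\gamma_0$, \eqref{ukc} and \eqref{sym} give $(\mathsf SW,W)|_{z=0}\ge c\|W(0)\|^2-\|BW(0)\|^2$, with $c$ independent of $\eta$. Pair the three sources with the three norms in \eqref{Wb}. The result is
\[
c\|W(0)\|^2\le\|BW(0)\|^2+\big(C\eta+C_\eta\kappa+C'/\gamma_0\big)\E^2+C_\eta Y\E ,
\]
where $C_\eta$ depends only on $C$ and $\sup|\Sigma|$. Choose $\kappa$ small and then $\gamma_0$ large. The second inequality in \eqref{Wb} gives the lemma after renaming $\eta$.
\end{proof}

\subsection{Necessity of the condition}

\begin{theorem}\label{nec}
A layer $F$ satisfies the GKC if and only if \eqref{est} holds for \eqref{lp} with this fixed coefficient, uniformly in $\gamma>0$. The GKC is open in the set of layers, and it holds when $G=0$.
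\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{lin}, since $\e$ is now arbitrary. Assume \eqref{est}. By Plancherel's theorem it holds at each frequency $\zeta$ with $\gamma=\re\xi>0$. Let $\Phi\in\mathcal D$ solve \eqref{ep}. Apply the estimate at $(\xi+h,\omega)$ with $S_1=h\Phi$ and let $h\downarrow0$. This gives $\Phi=0$, hence (K1).

Let $\Phi=M\psi\cdot V+\Psi$ be as in (K2). Choose $\zeta$ with $\re\xi>0$ and $V'\in E(\zeta)$ with $V'$ arbitrarily close to $V$. Put $\Phi_0(s)=M\psi\cdot e^{sN_1}V'$, and solve $L_M\Phi_1=-(\Lambda+v_1\partial_s)\Phi_0$ with $\Phi_1=\Phi_1^\perp$. The function
\[
\Phi_0(hz)+h(1-e^{-z})\Phi_1(hz)+\Psi(z)+e^{-z}M\psi\cdot(V-V')
\]
belongs to $\mathcal D$. Its image under $\mathcal P(h\zeta)$ is $S_1+S_2$, with $\|S_1\|_-=O(h^{3/2})$ and $\|e^{\sigma z}S_2\|_-\le O(h)+C|V-V'|$. Letting $h\to0$ gives $\|\Phi/(1+z)\|_+\le C|V-V'|$. Hence $\Phi=0$.

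Theorem \ref{lin} gives \eqref{est} for all layers near one satisfying the GKC, and Lemma \ref{LA} gives it for $G=0$. The last two assertions follow.
\end{proof}

\section{Nonlinear Problems}

\subsection{Assumptions}

We return to the original variables. Let $I$ be a compact interval containing $[0,T]$ in its interior.

\begin{assumption}\label{asm}
\begin{enumerate}
\item[\rm(I)] $U$ is a solution of \eqref{Eu}, smooth for $t\in I$, $x_1\ge0$, and constant for large $|x|$.
\item[\rm(II)] For each $(t,y)$ there is a layer $M_{U(t,0,y)}+G(t,y)$ with datum $F_b(t,y)$. The map $(t,y)\mapsto G(t,y)\in\mathcal G$ is smooth, and constant for large $|y|$.
\item[\rm(III)] These layers satisfy the GKC.
\end{enumerate}
\end{assumption}

Condition (II) expresses the reduced boundary condition. By Theorems \ref{rbc} and \ref{nec} and Remark \ref{wt}, (II) and (III) hold for smooth solutions of \eqref{Eu}, \eqref{red}, with smooth data constant at infinity, whose boundary values are near those of one layer satisfying the GKC. No bound is imposed on $G$, on the oscillation of $U$, or on $T$.

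\subsection{Validity of the reduced boundary condition}

\begin{theorem}\label{main}
Under Assumption \ref{asm} there are $C,\e_0>0$ and initial data $F^\e_0\ge0$, $0<\e\le\e_0$, with the following property. For every $F_{\rm in}\ge0$ such that
\[
\|F_{\rm in}-F_0^\e\|+\sup_x|F_{\rm in}-F_0^\e|_\infty\le\e^4 ,
\]
problem \eqref{B} has a solution $F^\e\ge0$ on $[0,T]$ with $F^\e(0)=F_{\rm in}$, and
\begin{equation}\label{conv}
\sup_{0\le t\le T,\ x_1>0}\big|F^\e(t,x)-M_{U(t,x)}-G(t,y;x_1/\e)\big|_\infty\le C\e .
\end{equation}
It is the only nonnegative solution with a Gaussian bound in $v$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We construct an approximate solution
\[
F_\e=\sum_{j=0}^4\e^j\big(F_j(t,x,v)+G_j(t,y;x_1/\e,v)\big),\qquad F_0=M,\quad G_0=G .
\]
For $j\ge1$ write $F_j=M\psi\cdot V_j+F_j^\perp$. The outer equations are
\begin{gather}
L_MF_j^\perp=-DF_{j-1}+\sum_{0<i<j}Q(F_i,F_{j-i}),\label{o1}\\
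\partial_t(A_0V_j)+\sum_i\partial_{x_i}(A_iV_j)=-\int\psi\,DF_j^\perp\,dv .\label{o2}
\end{gather}
By Lemma \ref{symb}(a), \eqref{o1} determines a smooth $X$-valued $F_j^\perp$. Its solvability condition is \eqref{Eu} for $j=1$, and \eqref{o2} at the preceding order for $j>1$.

Expand the outer profiles at $x_1=\e z$ by Taylor's formula. The inner equation of order $j$ says that $G_j+M\psi\cdot V_j|_{x_1=0}$ solves \eqref{st} with $g=-F_j^\perp$ and
\[
S=2Q(G,F_j^\perp)-(\partial_t+\hat v\cdot\nabla_y)G_{j-1}+\sum_{0<i<j}Q(G_i,G_{j-i})
+\sum_{\substack{i+i'+l=j\\ i,i'<j}}\frac{2z^l}{l!}Q(\partial_{x_1}^lF_i,G_{i'}),
\]
the outer profiles being evaluated at $x_1=0$. This source is already known and lies in $\jv\mathcal Y$, if $\sigma$ is decreased at each order. By Theorem \ref{rbc}(a), the inner problem is solvable exactly when $BV_j|_{x_1=0}$ equals a known smooth function. It then determines a smooth $G_j$.

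It remains to solve \eqref{o2} with this boundary condition. We use the following standard theorem \cite{Kr,BS,Me}. For a symmetric hyperbolic system with smooth coefficients and characteristics of constant multiplicity, a non-characteristic boundary, and the uniform Kreiss condition, smooth compactly supported data vanishing in the past give a smooth solution, and supports propagate at finite speed. We multiply the data by a cutoff which vanishes near the left end of $I$ and equals one on $[-t_1,T]$, for some $t_1>0$.

All the correctors are now smooth. The $F_j$ have compact support in $x$ and the $G_j$ in $y$, for $j\ge1$. On $[-t_1,T]$, $F_\e$ has incoming values $F_b$, and $Z_\e=DF_\e-Q(F_\e,F_\e)/\e$ satisfies
\[
\|Z_\e\|_-+\sup|\jv^{-1}Z_\e|_\infty\le C\e^4 .
\]
Define $F_0^\e=\max(F_\e(0),0)$. Up to $o(1)$ in $X$, $F_\e$ is a value of a layer for $x_1\le\sqrt\e$ and a Maxwellian for $x_1\ge\sqrt\e$. So Lemma \ref{pos}, applied from time $-t_1$, gives $\sup_x|F_0^\e-F_\e(0)|_\infty\le C\e^5$. This difference vanishes for large $|y|$ and is $O(e^{-\sigma x_1/\e})$ for large $x_1$. Hence its $L^2$ norm is also $O(\e^5)$.

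\textbf{Step 2.} Let $F=M_U+G(t,y;x_1/\e)$. Extend $(U,G)$ to $t\in\R$ by composing with a smooth map $\R\to I$ which is the identity on $[0,T]$ and locally constant near infinity. Consider $DR+\e^{-1}L_FR=S$ on $[0,T]$ with zero incoming values and $R(0)=R_0$. Theorem \ref{lin} and Lemma \ref{duh}(a) give, after rescaling and for $\gamma_0\le\gamma\le1/\e$,
\begin{align*}
\|e^{-\gamma t}R\|_+&\le C\gamma^{-1}\|e^{-\gamma t}S\|_-+C\e^{-1/2}\|R_0\|,\\
\sup|R|_\infty&\le C\big(\sup|R_0|_\infty+\e\sup|\jv^{-1}S|_\infty+\e^{-2}\|R\|\big).
\end{align*}
For the first inequality, subtract the solution of $DR+\e^{-1}\nu[F]R=0$ with initial value $R_0$, whose norm is $O(\sqrt\e\|R_0\|)$.

We have $|F_\e-F|_\infty\le C\e$. Fix $\gamma$ large. By \eqref{bil} and a Neumann series, $L_F$ can then be replaced by $L_{F_\e}$. The resulting problem satisfies
\begin{equation}\label{full}
[R]:=\sup|R|_\infty+\e^{-2}\|R\|_+\le C\big(\sup|R_0|_\infty+\e^{-5/2}\|R_0\|+\e\sup|\jv^{-1}S|_\infty+\e^{-2}\|S\|_-\big).
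\end{equation}

\textbf{Step 3.} The function $F^\e=F_\e+R$ solves \eqref{B} when $R$ solves this problem with $S=\e^{-1}Q(R,R)-Z_\e$ and $R_0=F_{\rm in}-F_\e(0)$. The data contribute $O(\e^{3/2})$ to \eqref{full}. By \eqref{bil}, a source $\e^{-1}Q(R,R')$ contributes at most $C\e^{-1}[R][R']$. The contraction principle gives a solution with $[R]\le C\e^{3/2}$, and \eqref{conv} follows. Lemma \ref{pos} shows that $F^\e\ge0$.

The difference of two nonnegative solutions solves the equation linearized at their mean. Uniqueness follows from \eqref{ker}, with a smaller exponent, and Gronwall's inequality.
\end{proof}

\subsection{Existence of large stable boundary-layers}

In the next theorem the emitted gas may be arbitrarily denser and hotter than the incoming stream.

\begin{theorem}\label{large}
For every $C_0>1$ there is $\lambda_0$ with the following property. If
\begin{equation}\label{hyp}
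0\le F_b\le C_0e^{-|v|^2/C_0},\qquad \rho,\theta\in[1/C_0,C_0],\qquad |u_2|,|u_3|\le C_0,\qquad u_1\le-\lambda_0 ,
\end{equation}
then there is a layer with datum $F_b$ and end state $U$ which satisfies the GKC.

Consequently, let $U$ satisfy Assumption \ref{asm}{\rm(I)}, and let $e^{|v|^2/C_0}F_b$ be a smooth $L^\infty_v$-valued function of $(t,y)$, constant for large $|y|$. If \eqref{hyp} holds along the boundary, then the conclusion of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Put $\lambda=-u_1$ and replace $F(z,v)$ by $\lambda^3F(z,\lambda v)$. This preserves \eqref{layer} and the GKC. Now $M$ concentrates at $-e_1$ and $F_b$ at $0$, both on the scale $1/\lambda$. For a large parameter $b$ define
\[
m(v)=e^{b|v+e_1|^2},\qquad \|\Phi\|_b=\int\jv\,m(v)\sup_ze^{\sigma z}|\Phi(z,v)|\,dv .
\]
In Steps 1 and 2, $C,c,\sigma$ depend only on $C_0$, and $o(1)$ refers to $\lambda\to\infty$ with $b$ fixed.

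Jensen's inequality gives $\nu[M]\ge\rho|v-u|$. As $u_1=-1$, we have $\nu[M]-\sigma v_1\ge3c\jv$ for small $\sigma$. Let $\T$ be the decaying inverse of $v_1\partial_z+\tilde\nu$ with zero incoming values, where $\re\tilde\nu-\sigma v_1\ge2c\jv$. For each $v$,
\begin{equation}\label{T}
\sup_ze^{\sigma z}|\T q|\le C\min\Big\{\jv^{-1}\sup_ze^{\sigma z}|q|,\ |v_1|^{-1}\int_0^\infty e^{\sigma z}|q|\,dz\Big\}.
\end{equation}

The measure $\mu=Q^+(\delta_v,\delta_{v_*})$ has mass $|v-v_*|$ and is uniform on the sphere with diameter $[v,v_*]$. So its projection on any line has density at most one. On this sphere $|v'+e_1|^2$ is at most $|v+e_1|^2+|v_*+e_1|^2$, and it is uniformly distributed in an interval of length $|v-v_*||v+v_*+2e_1|$. Distinguishing whether the last factor exceeds $b^{-1/2}$, we obtain
\begin{equation}\label{mu}
\int m\,d\mu\le\big(b^{-1/2}+2|v_*+e_1|\big)m(v)m(v_*),\qquad \int_{|v_1'|\le h}m\,d\mu\le2h\,m(v)m(v_*).
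\end{equation}
The first bounds in \eqref{T} and \eqref{mu}, with $|v+e_1|\le b^{-1/2}m(v)$ for the loss term, give
\begin{equation}\label{e1}
\begin{gathered}
\|\T K_M\Phi\|_b\le\big(Cb^{-1/2}+o(1)\big)\|\Phi\|_b,\\
\|\T Q^+(\Phi,\Phi')\|_b+\|\T(\nu[\Phi]\Phi')\|_b\le C\|\Phi\|_b\|\Phi'\|_b .
\end{gathered}
\end{equation}

The emitted molecules are not few, but they occupy a thin region. To use this, put
\[
\Theta=\lambda^3e^{-\lambda^2|v|^2/(2C_0)}e^{-\sigma z-cz/v_1}1_{v_1>0},
\]
and let $\|\Phi^e\|_\Theta$ be the least constant such that $|\Phi^e|\le\|\Phi^e\|_\Theta\Theta$. If $\|\Phi^e\|_\Theta\le1$, then
\begin{equation}\label{e2}
|\nu[\Phi^e]|\le C(|v|+1/\lambda),\qquad \|\T Q^+(\Phi^e,\Phi)\|_b\le o(1)\|\Phi\|_b,\qquad \|\T K_M\Phi^e\|_b=o(1).
\end{equation}
The first bound is immediate. For the second, take $h=\lambda^{-1/2}$. Where $|v_1|\le h$, use the first bound in \eqref{T} and the second in \eqref{mu}. Where $|v_1|>h$, use the other two bounds and the fact that the weighted moments of $\int e^{\sigma z}\Theta\,dz$ are $O(1/\lambda)$. Both parts are $O(\lambda^{-1/2})$ for fixed $b$. The third bound is proved in the same way, since $M$ is exponentially small where $|v_1|\le h$.

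\textbf{Step 2.} Consider pairs $(G^e,G^s)$ with
\[
0\le G^e\le F_b\,e^{-\sigma z-2cz/v_1}1_{v_1>0},\qquad \|G^s\|_b\le\beta .
\]
Put $G=G^e+G^s$ and $F=M+G$. For small $\beta$, $\nu[F]-\sigma v_1\ge2c\jv$. Define a new decaying pair by
\[
(v_1\partial_z+\nu[F])\tilde G^e=0,\qquad (v_1\partial_z+\nu[F])\tilde G^s=K_MG+Q^+(G,G),
\]
with incoming values $F_b$ and $-M$. Then $\tilde G^e$ obeys the same bounds as $G^e$, and \eqref{e1}, \eqref{e2} give $\|\tilde G^s\|_b\le C(b^{-1/2}+\beta)\beta+o(1)$. For the differences of two pairs they give
\begin{equation}\label{con}
\begin{aligned}
\|\Delta\tilde G^e\|_\Theta&\le C\|\Delta G^s\|_b+C\lambda^{-1}\|\Delta G^e\|_\Theta,\\
\|\Delta\tilde G^s\|_b&\le\big(Cb^{-1/2}+C\beta+o(1)\big)\big(\|\Delta G^s\|_b+\|\Delta G^e\|_\Theta\big).
\end{aligned}
\end{equation}
The first line follows from $\Delta\tilde G^e=-\T(\nu[\Delta G]\tilde G^e)$. The gap between the Gaussian exponents of $F_b$ and $\Theta$ turns the factor $|v|$ in \eqref{e2} into $1/\lambda$.

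Choose $\beta$ small, $b$ large, and then $\lambda$ large. The map is a contraction for $\|\Delta G^s\|_b+\|\Delta G^e\|_\Theta/(4C)$. Since $\tilde F=M+\tilde G$ solves $(v_1\partial_z+\nu[F])\tilde F=Q^+(F,F)$ with datum $F_b$, the iteration started at $G=0$ stays nonnegative. Its limit solves \eqref{layer}.

\textbf{Step 3.} We obtain a pointwise bound by Carleman's argument \cite{Car}. The integrable function $q=m(M+\sup_ze^{\sigma z}|G|)$ satisfies $q\le Cm(F_b+M)+CQ^+(q,q)$. By the projection property of $\mu$, the integrals of $q$ over planes are uniformly bounded. Averaging over the planes through $v$ also bounds $\int q(w)|v-w|^{-1}dw$. Formula \eqref{carl} then shows that $Q^+(q,q)$, and hence $q$, is bounded. Thus $F$ is a layer, with any $a_1<b$.

\textbf{Step 4.} Here $E(\zeta)=\{0\}$. So we must show that every solution $\Phi\in L^2(H_+)$ of \eqref{ep}, including the case $\zeta=0$, vanishes. By Remark \ref{wt} we may take $a>b/2$. In the original velocities, for $0<s\le\sigma$ and $\varphi\ne0$,
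\[
\int(\bar\varphi L_M^t\varphi-sv_1|\varphi|^2)M\,dv\ge(1-Cs)\int\bar\varphi L_M^t\varphi\,M\,dv+s(\lambda-C)\int|\varphi|^2M\,dv>0 ,
\]
provided $\sigma$ was chosen small in terms of $C_0$. As in Lemma \ref{symb}, $P(\zeta,k)$ is therefore invertible for $0<\operatorname{Im}k\le\sigma$. The contour argument of Lemma \ref{fred} gives $e^{\sigma z}\Phi\in L^2(H_+)$. Lemma \ref{duh}(a), whose proof applies with $\nu[F]-\sigma v_1$ in place of $\nu[F]$, then gives $\|\Phi\|_{b/2}<\infty$.

Take $\tilde\nu=\nu[F]+\Lambda$ and split $\Phi=\Phi^e+\Phi^s$, where
\[
\Phi^e=-\T(\nu[\Phi]G^e),\qquad \Phi^s=\T\big(K_M\Phi+2Q^+(G,\Phi)-\nu[\Phi]G^s\big).
\]
This pair satisfies \eqref{con}, with $b/2$ in place of $b$ and with the same pair on both sides. Hence $\Phi=0$, and the GKC holds.

\textbf{Step 5.} The iterates in Step 2 depend continuously on $(U,F_b)$ in $L^1_v(L^\infty_z)$ and converge locally uniformly in these data. So the layer is continuous in that space. Interpolation with Step 3 gives continuity in $L^2_v(L^\infty_z)$ with smaller exponential weights. The equation and \eqref{ker} then give continuity in $\mathcal Y$, for smaller exponents. The layer thus coincides locally with the smooth branch of Theorem \ref{rbc}(b), where $n^-=5$. This verifies Assumption \ref{asm}.
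\end{proof}

\appendix
\section{Appendix}

\subsection{The collision estimates}

Energy conservation gives $e^{a|v|^2}=e^{-a|v_*|^2}e^{a|v'|^2+a|v_*'|^2}$ and $\jv\le\langle v'\rangle\langle v_*'\rangle$. This yields the second bound in \eqref{bil} directly. It yields the first by the Cauchy--Schwarz inequality and the invariance of the collision measure. For \eqref{ker} we use Carleman's formula \cite{Car}
\begin{equation}\label{carl}
Q^+(F,R)(v)=\frac1\pi\int\frac{R(w)}{|v-w|}\Big(\int_{v+(v-w)^\perp}F\Big)\,dw .
\end{equation}
Write $v-w=rn$ with $|n|=1$, and $s=v\cdot n$. The plane integral is $O(e^{-a_1s^2})$, and
\[
a(|v|^2-|w|^2)-a_1s^2=2ars-ar^2-a_1s^2\le-a(1-a/a_1)r^2 .
\]
The weighted loss kernel is $O(|v-w|e^{-(a_1-a)|v|^2-a|w|^2})$, which is also bounded by $\mathsf k(v-w)$.

\subsection{Proof of Lemma \ref{duh}}

Let $\T$ be the inverse of $D+\gamma+\nu[F]$ with zero data, and let $K=K_F$. Multiply functions by $e^{a|v|^2}$ and extend them by zero. Then $K$ is dominated by convolution with $\mathsf k$, and $\T h$ by $\int_0^\infty e^{-c\jv s}|h|(t-s,x-sv,v)\,ds$. We claim that
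\begin{equation}\label{sm}
|(K\T)^3h(t,x,v)|\le C\|e^{-c'd}h\|_{L^2_{t,x,v}} .
\end{equation}
Conjugation by $e^{-c'd}$ only changes $c$, so we may omit the weight. The function $h_1=\T h$ satisfies $\sup_t\|h_1(t)\|_{L^2_{x,v}}\le C\|h\|_{L^2}$. Next, $K\T K\T Kh_1$ is bounded by the integral against $e^{-c(s_1+s_2)}ds_1ds_2$ of
\[
\int\prod_{j=1}^3\mathsf k(w_j)\,|h_1|\big(t-s_1-s_2,\ x-(s_1+s_2)(v-w_1)+s_2w_2,\ v-w_1-w_2-w_3\big)\,dw .
\]
For fixed $w_2$, the map from $(w_1,w_3)$ to the last two arguments has Jacobian $(s_1+s_2)^3$. So this expression is at most $\|\mathsf k\|_{L^1}\|\mathsf k\|_{L^2}^2(s_1+s_2)^{-3/2}\sup_t\|h_1(t)\|_{L^2}$. The singularity is integrable, and \eqref{sm} follows.

Write $R=R_*+\T KR$, where $R_*$ solves the problem without $K$. The operator $K$ preserves polynomially weighted maximum norms in $v$, and $\T$ gains one power of $\jv$. Therefore (a) follows from \eqref{sm} and
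\[
R=\sum_{j=0}^5(\T K)^jR_*+(\T K)^2\T(K\T)^3KR .
\]

For (b), write $R_n=\sum_{j=0}^3(\T K)^j\T S_n+\T(K\T)^3KR_n$. By Green's formula, $\T$ is continuous from $\|\cdot\|_-$ to $\|\cdot\|_++\|\cdot\|_\partial$, with any polynomial weight in $(t,x)$. Along a weakly convergent subsequence, \eqref{sm} shows that $(K\T)^3KR_n$ converges pointwise and is locally bounded. It is also temperately bounded in $L^2(H)$. Hence it converges temperately in $L^2(H_-)$, which proves (b).

\subsection{Construction of the symmetrizer}

We need a variant of the compensating matrix of Shizuta and Kawashima \cite{SK}.

\begin{lemma}\label{comp}
Let $J$ be Hermitian. Suppose that $r^*Jr\ge0$ for every eigenvector $r$ of a matrix $N$ with purely imaginary eigenvalue. For each $\eta>0$ there is a Hermitian $\Sigma'$ with $J+\re(\Sigma'N)>-\eta$.
\end{lemma}

\begin{proof}
Otherwise separation from the cone of positive definite matrices gives $Z\ge0$, $Z\ne0$, with $NZ+ZN^*=0$ and $\operatorname{tr}Z(J+\eta)\le0$. The range of $Z$ is invariant under $N$, and $Z^{-1/2}NZ^{1/2}$ is skew-Hermitian there. Diagonalizing it gives $Z=\sum r_jr_j^*$ with eigenvectors $r_j$ as in the statement. So $\operatorname{tr}ZJ\ge0$, a contradiction.
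\end{proof}

We now prove \eqref{sym}. Replace $\zeta$ by $s\zeta$ with $|\zeta|=1$, and put $N=N_1+sN_2$. The second inequality becomes $\re(\Sigma N)\ge-\eta(\gamma+s)$. Both inequalities are preserved by convex combinations. So it suffices to construct $\Sigma$ near each base point $(U,\zeta,s=0)$ and use a partition of unity. At the base point we arrange that $\Sigma\ge0$ with kernel $E(\zeta)$. A large multiple of it then satisfies the first inequality nearby, by continuity of $E$.

Let $\Pi$ be the smooth spectral projector of $N$ for the eigenvalues whose real part is positive at the base point. Choose a constant matrix $P_0>0$ with $\re(P_0N)>0$ on the range of $\Pi$ there. Then $\Sigma^e=\Pi^*P_0\Pi$ satisfies $\re(\Sigma^eN)\ge0$ nearby. If $\gamma>0$ at the base point, this is enough.

Suppose that $\gamma=0$ at the base point. Put $\mathsf N=N_1(i\tau,\omega)/i$, a real matrix with $A_1\mathsf N$ symmetric. Its eigenvalues $k$ are the roots of
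\[
\tilde\tau^3\big(\tilde\tau^2-\tfrac53\theta(k^2+|\omega|^2)\big),\qquad \tilde\tau=\tau+u\cdot(k,\omega).
\]
The triple root is semisimple and distinct from the other two. A real root of the second factor is either simple or carries one Jordan block of size two. The generalized eigenspace of each real root is $A_1$-orthogonal to all the others. The form $A_1$ is definite on it in the semisimple cases, and has signature $(1,1)$ on a Jordan block.

For $\gamma>0$, $A_1$ is positive on the stable subspace and negative on the unstable one. Hence the limit $E(\zeta)$ is the sum of the strictly stable subspace of $N_1$, the real eigenspaces of $\mathsf N$ on which $A_1>0$, and the eigenline of the Jordan block, if there is one.

Choose a real polynomial $p$ which equals one at the real roots where $A_1<0$ and vanishes at all other roots. At a Jordan block take $p'=\pm1$, with the sign making the rank-one form $-A_1p(\mathsf N)$ nonnegative on that block. Put $\Sigma^h=-A_1p(\mathsf N)$. At the base point $\Sigma^e+\Sigma^h$ is nonnegative with kernel $E(\zeta)$. Multiply both terms by a large constant, as above.

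Since $\Sigma^h\mathsf N$ is symmetric for all $(U,\tau,\omega)$,
\[
\re(\Sigma^hN)=\gamma J_1+sJ_2,\qquad J_1=-\re(\Sigma^hA_1^{-1}A_0),\quad J_2=\re(\Sigma^hN_2).
\]
If $N_1r=ikr$ with $k$ real at the base point, then $r^*\Sigma^h=-p(k)r^*A_1$ and $p(k)\ge0$. So $r^*J_1r\ge0$, and $r^*J_2r\ge0$ by \eqref{sign}. Lemma \ref{comp} gives constant Hermitian matrices $\Sigma_j$ with $J_j+\re(\Sigma_jN)>-\eta$ near the base point. The matrix $\Sigma=\Sigma^e+\Sigma^h+\gamma\Sigma_1+s\Sigma_2$ has the required properties.

\subsection{Positivity}

\begin{lemma}\label{pos}
Let $\mathcal F$ consist of the values $F(z,\cdot)$ of a compact set of layers and of a compact set of Maxwellians. There are $\delta,c,C>0$ with the following property. Let $DF=Q(F,F)+Z$ for $t\ge t_0$ with nonnegative incoming values, and let $F(t,x)$ stay within distance $\delta$ of $\mathcal F$ in $X$. Then the negative part satisfies
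\[
\sup_x|F_-(t)|_\infty\le Ce^{-c(t-t_0)}\sup_x|F_-(t_0)|_\infty+C\sup|\jv^{-1}Z|_\infty .
\]
\end{lemma}

\begin{proof}
For small $\delta$, $\nu[F]\ge2c\jv$. We have $Q^+(F,F)\ge-2Q^+(F_+,F_-)$. By \eqref{bil} and \eqref{ker},
\[
\big|\jv^{-1}1_{|v|>\ell}Q^+(F_+,F_-)\big|_\infty\le C(\ell^{-1}+\delta)|F_-|_\infty\le\frac c4|F_-|_\infty
\]
for large $\ell$ and small $\delta$. On $|v|\le\ell$, the gain terms of the members of $\mathcal F$ have a positive lower bound. This follows from \eqref{low} and \eqref{carl}, using the two orthogonal rays from $v$ with directions $(-1,\pm1,0)$. Hence $Q^+(F,F)\ge0$ there if $\delta$ is small.

Thus $|\jv^{-1}(Q^+(F,F))_-|_\infty\le\frac c2|F_-|_\infty$. Duhamel's formula shows that the supremum over $t$ of
\[
\sup_x|F_-(t)|_\infty\Big/\Big(e^{-c(t-t_0)}\sup_x|F_-(t_0)|_\infty+c^{-1}\sup|\jv^{-1}Z|_\infty+h\Big),\qquad h>0,
\]
is at most one plus half of itself. Let $h\to0$.
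\end{proof}

\end{document}
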